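\documentclass[10pt]{article}
\usepackage{times,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eg}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Resonances in thermoacoustic tomography -- a uniqueness theorem for the sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In thermoacoustic tomography a pressure wave is launched inside an object and recorded on a surrounding surface. Time reversal discards the tail of the record, which carries the resonant oscillations of the medium. This article shows that these oscillations determine the medium. The object has an arbitrary bounded measurable sound speed and lies inside a known strictly convex interface across which the speed jumps. In every dimension $n\ge2$, the speed is determined by the resonances in a fixed strip and the unnormalized shapes of their modes on the observation surface. Any finite number of resonances may be omitted. This is a Borg--Levinson theorem for resonances, with no symmetry, analyticity or non-trapping assumption on the object. We deduce an explicit criterion for recovering both the speed and the source from one measurement. In odd dimensions we also bound the time reversal error from below by an exponential, uniformly in the source.
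\end{abstract}

\section{Introduction}
Thermoacoustic tomography images tissue by heating it briefly and listening to the sound it emits. If $c(x)$ is the sound speed and $f(x)$ the initial pressure, the standard model is
\begin{equation}\label{E:TAT}
\left\{\begin{array}{ll}
p_{tt}=c^2(x)\Delta p, & x\in\RR^n,\ t\ge0,\\
p(x,0)=f(x),\quad p_t(x,0)=0,&\\
g=p|_{S\times[0,\infty)}.&
\end{array}\right.
\end{equation}
The data $g$ are collected on the boundary $S$ of a domain $B$. Time reversal cuts $g$ off at a time $T$ and solves the wave equation backwards. Hristova \cite{Hr} proved that, for a known smooth non-trapping speed, the error is $O(e^{-\delta T})$ in odd dimensions and $O(T^{1-n})$ in even dimensions. Stefanov and Uhlmann turned the method into an exact series, for smooth speeds \cite{SU1} and for speeds with jumps \cite{SU2}.

These methods need $c$, and a central question is whether the data reveal it \cite{HKN}. The linearized problem is unstable \cite{SU3}. Uniqueness has been proved under structural assumptions such as radial symmetry, ordering of the speeds, or a relation between $c$ and $f$ \cite{FH,LU,KM,KU,KL,Mo}, and in one dimension by spectral methods \cite{Fe}.

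We approach the question through the part of the signal that time reversal discards. Its complex frequencies are the \emph{resonances} of the medium. The source affects only the amplitudes with which the modes appear. One is thus led to ask whether the resonances, and the shapes of the modes on $S$, determine $c$.

For a closed cavity this is the multidimensional Borg--Levinson problem, solved in \cite{Be,NSU,No}. Isozaki \cite{Is} showed that finitely many eigenvalues can be omitted, and Kurylev and Lassas \cite{KuL} treated dissipative problems on compact manifolds. For resonances, uniqueness is known in one dimension \cite{Zw,Ko} and under rotational symmetry \cite{IK}; see the survey \cite{DH}. We know of no earlier theorem that recovers a general coefficient from resonant data when $n\ge2$.

Theorem \ref{T:main} does this for an arbitrary object placed inside a known convex interface, for instance in a vessel of coupling liquid. Resonances of convex transparent bodies were located in \cite{CPV1,CPV2,Ga}, and our high-frequency estimate is a variant of the estimates in those papers and in \cite{Vo}. The main new step is to compare two media through a function whose poles are all real and have positive residues. A Liouville-type lemma then forces the two Dirichlet-to-Neumann maps to coincide exactly.

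Section \ref{S:second} describes the class of speeds, the resonances and time reversal. The main result is stated and proved in Section \ref{S:main}. Section \ref{S:one} applies it to a single measurement, and Section \ref{S:error} gives the lower error estimate. Remarks are collected in Section \ref{S:final}.

\section{Jump condition, resonances and time reversal}\label{S:second}
\subsection{Jump condition}
Let $n\ge2$. Let $\Omega$ and $B$ be bounded convex domains with smooth boundaries of positive curvature, with $\bar\Omega\subset B$. Put $\Gamma=\partial\Omega$ and fix a compact set $K\subset\Omega$, which contains the object. A \emph{speed} is a measurable function $c$ that lies between two positive constants and equals $1$ outside $\Omega$. We write $m=c^{-2}$ and $q=m-1$. A \emph{source} is a real function $f\in H^1(\RR^n)$ supported in $K$.

\begin{definition}
A speed satisfies the jump condition if it is smooth up to $\Gamma$ in an inner neighborhood of $\Gamma$, and its inner boundary value differs from $1$ at every point of $\Gamma$.
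\end{definition}

The jump may have either sign and any size. Nothing is assumed about the rays in $\Omega$.

\subsection{Resonances}
For $\im k>0$ let $R(k)=(-\Delta-k^2m)^{-1}$, and let $R_0(k)$ be the free resolvent. Then
\begin{equation}\label{E:res}
R=R_0+k^2R\,q\,R_0=R_0+k^2R_0\,q\,R.
\end{equation}
By analytic Fredholm theory, $R(k)\colon L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically to $\re k>0$, and to the whole plane if $n$ is odd (see \cite{DZ}). Its poles are the resonances. By Rellich's theorem and unique continuation, none lies on the positive axis. The solution of (\ref{E:TAT}) satisfies
\[
\hat p(k):=\int_0^\infty e^{ikt}p(t)\,dt=-ikR(k)(mf),
\]
so $\hat g$ also continues meromorphically.

\begin{definition}
The modes of $c$ at $k_0$ are the functions $\Res_{k=k_0}e^{-ikt}R(k)F(k)$ of $(x,t)$, where $F$ is holomorphic near $k_0$ with values in $L^2_{\rm comp}$.
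\end{definition}

The modes at $k_0$ form a finite-dimensional space, invariant under time translation. A resonance is \emph{simple} if it is a first order pole with residue of rank one. Its modes are then the multiples of one function $e^{-ik_0t}\phi(x)$. We will only use resonances in a strip
\[
\Pi_A=\{k:\ \re k>0,\ -A<\im k<0\}.
\]
The exterior of a convex body is non-trapping, so the following classical estimate holds.

\begin{theorem}[\cite{Va,MS}; see also \cite{DZ}]\label{T:ext}
Let $R_e(k)$ be the continued resolvent of the Dirichlet Laplacian outside $\Omega$. For all $a>0$ and $\chi\in C_c^\infty(\RR^n)$ there are $\lambda_a$ and $C$ such that $R_e$ has no poles in $\{\re k\ge\lambda_a,\ |\im k|\le a\}$, and $\|\chi R_e(k)\chi\|_{L^2\to L^2}\le C/|k|$ there. The same holds outside $B$.
\end{theorem}

\subsection{The time reversal method}
Let $v$ solve the wave equation in $B\times[0,T]$ with $v(T)=v_t(T)=0$ and with boundary values $g$, smoothly cut off near $t=T$. The reconstruction is $v(0)$. With $e=p-v$, the quantity estimated from above in \cite{Hr} is
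\[
{\rm Err}(T)=\sup_{0\le t\le T}\big(\|e(t)\|_{H^1(B)}+\|e_t(t)\|_{L^2(B)}\big).
\]
For any choice of the cut-off,
\begin{equation}\label{E:err}
{\rm Err}(T)\ge\mathcal E(T):=\|p(T)\|_{H^1(B)}+\|p_t(T)\|_{L^2(B)}.
\end{equation}

\section{A uniqueness theorem}\label{S:main}
\begin{theorem}\label{T:main}
Let $c$ satisfy the jump condition. There is $A>0$, depending only on $\Omega$, $K$ and $c$, with the following property. Let $\tilde c$ be any speed equal to $c$ outside $K$. Suppose that, for all resonances $k_0\in\Pi_A$ of $c$ with sufficiently large real part, every mode of $c$ at $k_0$ coincides on $S\times\RR$ with some mode of $\tilde c$ at $k_0$. Then $\tilde c=c$ almost everywhere.
\end{theorem}

No normalization of the modes is prescribed. The hypothesis is also one-sided: a priori, $\tilde c$ may have further resonances and modes.

\subsection{Dirichlet-to-Neumann maps on horizontal lines}
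Let $\nu$ be the outer normal of $\Omega$. Unmarked norms and inner products are those of $L^2(\Gamma)$. For $u\in H^1(\Gamma)$ put $\Lambda(k)u=\partial_\nu U$, where $(\Delta+k^2m)U=0$ in $\Omega$ and $U|_\Gamma=u$. Define $\Lambda_e(k)u$ in the same way from the outgoing solution outside $\Omega$. The operator
\[
\cM(k)=\Lambda(k)-\Lambda_e(k)\colon H^1(\Gamma)\to L^2(\Gamma)
\]
has the meromorphic inverse $G(k)\phi=R(k)(\phi\,\delta_\Gamma)|_\Gamma$, whose poles are resonances. Let $R_D(k)$ be the inverse of $-\Delta-k^2m$ in $\Omega$ with the Dirichlet condition. Matching normal derivatives gives
\begin{equation}\label{E:trace}
R(k)F|_\Gamma=G(k)\big(\partial_\nu R_e(k)F-\partial_\nu R_D(k)F\big).
\end{equation}

Write $k=\lambda+i\alpha$, $h=1/\lambda$, $P_\lambda=(\lambda^2-\Delta_\Gamma)^{1/2}$ and $\|u\|_h=h\|P_\lambda u\|$. On a domain, $\|U\|_{H^1_h}^2=\|U\|_{L^2}^2+\|h\nabla U\|_{L^2}^2$.

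\begin{proposition}\label{P:lines}
There are $A_0$ and $C_0$ such that, for every $A\ge A_0$ and all $\lambda$ larger than some $\lambda_A$,
\[
\|P_\lambda G(\lambda\pm iA)\|\le C_0,\qquad \|\cM(\lambda\pm i)P_\lambda^{-1}\|\le C_0 .
\]
\end{proposition}

It is essential that $C_0$ does not depend on $A$. We need two lemmas. Throughout, $1\le|\alpha|\le\sqrt\lambda$, and by density $u$ may be taken smooth.

\begin{lemma}\label{L:apriori}
(a) The interior solution with trace $u$ satisfies
\[
\|h\partial_\nu U\|^2+|\alpha|\,\|U\|^2_{H^1_h(\Omega)}\le C\|u\|_h^2,
\]
with $C$ independent of $k$.

For fixed $\alpha$ and large $\lambda$ we also have:

(b) $\|\partial_\nu R_DF\|+\|\partial_\nu R_eF\|\le C_\alpha\|F\|_{L^2}$ for $F$ supported in a fixed ball;

(c) the exterior solution satisfies $\|h\partial_\nu U\|+\|U\|_{H^1_h(B\setminus\Omega)}\le C_\alpha\|u\|_h$.
\end{lemma}

\begin{proof}
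Let $(-\Delta-k^2m)U=F$ on one side of $\Gamma$. Extend $\nu$ to a vector field supported in a collar $O$ where $m$ is smooth. Rellich's identity for this field gives
\begin{equation}\label{E:rellich}
\|h\partial_\nu U\|^2\le C\big(\|u\|_h^2+|\alpha|\,\|U\|^2_{H^1_h(O)}+h^2\|F\|_{L^2}^2\big).
\end{equation}
In case (a), the imaginary and real parts of Green's formula give $|\alpha|\,\|U\|^2_{H^1_h(\Omega)}\le C\|h\partial_\nu U\|\,\|u\|$. Inserting this in (\ref{E:rellich}) proves (a).

In case (b), $\|U\|_{H^1_h(O)}\le C_\alpha h\|F\|_{L^2}$, by the spectral theorem inside and by Theorem \ref{T:ext} outside. Now apply (\ref{E:rellich}).

The exterior solution operator is, up to sign, the transpose of $\partial_\nu R_e$. Hence (b) gives $\|U\|_{L^2}\le C_\alpha\|u\|$ on bounded sets. Green's formula with a cut-off gives $\|h\nabla U\|_{L^2(B\setminus\Omega)}^2\le C_\alpha\|u\|^2+h\|h\partial_\nu U\|\,\|u\|$, and (\ref{E:rellich}) yields (c).
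\end{proof}

On either side of $\Gamma$, let $y\ge0$ be the distance to $\Gamma$ and $D_y=-i\partial_y$. Put $r=m-|\xi|_y^2$, where $|\xi|_y$ is the norm on $T^*\Gamma$ induced by the parallel surface at distance $y$, and let $r_0=r|_{y=0}$. Set $\kappa={\rm sgn}\,\alpha$ inside and $\kappa=1$ outside, and define
\[
\varrho(r)=\kappa\sqrt r\quad(r\ge0),\qquad \varrho(r)=i\sqrt{-r}\quad(r<0).
\]
Fix $\psi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and put $\sigma_\eg=(1-\psi(r_0/\eg))\varrho(r_0)$. Let $\Op$ be a semiclassical quantization on $\Gamma$ with $\Op(1)=I$ that maps real symbols to symmetric operators.

\begin{lemma}\label{L:symbol}
Consider a sequence of solutions with $\|u\|_h=1$ and $h\to0$, of one of two kinds:

(I) interior solutions, with $\alpha\to+\infty$ or $\alpha\to-\infty$;

(II) outgoing exterior solutions, with $\alpha$ fixed.

\noindent Then, for all small $\eg>0$,
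\[
\limsup\big\|hD_yU|_\Gamma-\Op(\sigma_\eg)u\big\|\le C\eg^{1/4},
\]
where $C$ is independent of $\eg$, of $\alpha$ and of the sequence.
\end{lemma}

For $m$ smooth in all of $\bar\Omega$, case (I) is contained in \cite[Theorem 1.2]{Vo}. We give one direct proof for both cases.

\begin{proof}
Let $V=J^{1/2}U$, where $J$ is the Jacobian of the normal coordinates. This changes the Cauchy data $(U,hD_yU)|_\Gamma$ by $O(h)$. In a collar $0\le y\le y_0$,
\[
(hD_y)^2V=(Q(y)+2i\alpha hm)V,
\]
where $Q(y)$ is a symmetric semiclassical differential operator on $\Gamma$ with principal symbol $r$. Here we used $\alpha^2h^2\le h$. Put $a(y)=\|V(y)\|_h+\|hD_yV(y)\|$. By Lemma \ref{L:apriori},
\begin{equation}\label{E:mass}
\int_0^{y_0}a^2\,dy\le C/|\alpha|\ \mbox{ in case (I)},\qquad \int_0^{y_0}a^2\,dy\le C_\alpha\ \mbox{ in case (II)}.
\end{equation}

\emph{Away from glancing.} Let $\chi$ be the part of $1-\psi(r_0/\eg)$ supported in $r_0\ge\eg$, or the part supported in $r_0\le-\eg$. For small $y$, choose a symbol $\rho$ equal to $\varrho(r)$ near the support of $\chi$. For the first part take $\kappa\rho$ positive and elliptic of order $0$. For the second take $-i\rho$ positive and elliptic of order $1$. Put
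\[
\tilde\rho=\rho+i\alpha hm/\rho,\qquad W=\Op(\chi)hD_yV-\Op(\chi\tilde\rho)V.
\]
Near the support of $\chi$ we have $\tilde\rho^2=r+2i\alpha hm+O(h)$. The symbol calculus therefore gives
\[
\|(hD_y+\Op(\tilde\rho))W\|\le C_\eg h\,a(y).
\]
In case (I), $\im\tilde\rho\ge0$ by the choice of $\kappa$. In case (II), $\im\tilde\rho\ge-C_{\eg,\alpha}h$. The sharp G\aa rding inequality gives $\partial_y\|W\|\ge-C'a$, with $C'$ uniform along the sequence. Hence, for small $\delta$,
\begin{equation}\label{E:W}
\|W(0)\|\le\frac2\delta\int_{\delta/2}^{\delta}\|W(y)\|\,dy+C''\sqrt\delta .
\end{equation}

For fixed $\delta$ the integral tends to zero. In case (I) this follows from (\ref{E:mass}). In case (II), $U$ is a sum of layer potentials on $\Gamma$ with densities of size $O(1/h)$. Their kernels are $e^{i|x-x'|/h}$ times symbols when $x$ is away from $\Gamma$. By non-stationary phase, $U$ is microlocalized there on the covectors $(x-x')/|x-x'|$ with $x'\in\Gamma$. By convexity their component $\eta$ dual to $y$ is positive, so $r>0$ and $\eta=\sqrt r$. The principal symbol $\chi(\eta-\rho)$ of the map $V\mapsto W$ vanishes at these points. Since $V$ is bounded in $L^2$, the integral tends to zero.

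Letting $\delta\to0$ in (\ref{E:W}) gives $\|W(0)\|\to0$. Adding the two parts, we get
\begin{equation}\label{E:nongl}
\big\|\Op(1-\psi(r_0/\eg))hD_yV(0)-\Op(\sigma_\eg)u\big\|\to0 .
\end{equation}

\emph{Near glancing.} Let $Z=\Op(\psi(r_0/\eg))V$ and $0\le y\le2\eg$. On the support of $\psi(r_0/\eg)$ we have $|r|\le C\eg$. Also $|\{\psi(r_0/\eg),r\}|\le C$, because $\{r_0,r\}=O(y)$. Thus
\[
(hD_y)^2Z=(Q+2i\alpha hm)Z+hF,
\]
where $\|F\|\le(C+o(1))\|V\|$ and $\|QZ\|\le(C\eg+o(1))\|V\|$. Here $C$ is independent of $\eg$, and $o(1)$ refers to the sequence with $\eg$ fixed. Interpolating between $Z$ and $(hD_y)^2Z$ gives
\[
\int_I\|hD_yZ\|^2dy\le(C\eg+o(1))\int_I\|V\|^2dy\quad\mbox{for } I=[0,2\eg]\mbox{ and } I=[\eg,2\eg].
\]
The function $E(y)=\|hD_yZ\|^2+\langle QZ,Z\rangle$ satisfies
\[
E'=\langle Q'Z,Z\rangle-2\re\langle 2i\alpha mZ+F,\,h\partial_yZ\rangle .
\]
The integral of the first term over $[0,y]$ is at least $-o(1)$. In case (I) this follows from (\ref{E:mass}). In case (II) it follows from the sharp G\aa rding inequality, since $\partial_yr\ge0$ outside a convex body. Averaging $E(0)=E(y)-\int_0^yE'$ over $y\in[\eg,2\eg]$, we obtain
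\[
\|hD_yZ(0)\|^2\le C\eg+C\int_\eg^{2\eg}\|V\|^2dy+C\sqrt\eg\,|\alpha|\int_0^{2\eg}\|V\|^2dy+o(1).
\]

In case (I) the right side is at most $C\sqrt\eg+o(1)$, and (\ref{E:nongl}) completes the proof.

In case (II), every subsequence has a further subsequence along which $\|V(y)\|^2dy$ converges weakly to a finite measure $\mu$. Along it, the upper limit of the right side is at most $C\mu([\eg,2\eg])+C_\alpha\sqrt\eg$, which tends to zero with $\eg$. Hence $\limsup\|hD_yV(0)-\Op(\sigma_{\eg'})u\|\to0$ as $\eg'\to0$. Since $|\sigma_\eg-\sigma_{\eg'}|\le\sqrt{2\eg}$ for $\eg'<\eg$, the assertion follows with a constant independent of $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lines}]
The second estimate is contained in Lemma \ref{L:apriori}. For the first, use superscripts $i$ and $e$ for the two sides. We have $h\Lambda u=-ihD_yU$ inside and $h\Lambda_eu=ihD_yU$ outside. By Lemma \ref{L:symbol}, for each small $\eg$ there is $A_0$ such that
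\begin{equation}\label{E:approx}
\|h\cM(\lambda\pm iA)u+i\Op(\sigma^i_\eg+\sigma^e_\eg)u\|\le C\eg^{1/4}\|u\|_h
\end{equation}
for $A\ge A_0$ and $\lambda\ge\lambda_A$.

The continuous function $\varrho^i(r^i_0)+\varrho^e(r^e_0)$ never vanishes, because the difference of the squares of its two terms is $m|_\Gamma-1$. This is the only place where the jump is used. For large $\xi$ the function is asymptotic to $2i|\xi|$. So $|\sigma_\eg^i+\sigma_\eg^e|\ge c_0(1+|\xi|^2)^{1/2}$, with $c_0>0$ independent of small $\eg$. For small $h$, the operator $\Op(\sigma^i_\eg+\sigma^e_\eg)$ is then invertible and bounded below by $\frac12c_0\|u\|_h$. Fix $\eg$ with $C\eg^{1/4}\le c_0/4$ in (\ref{E:approx}), and invert $h\cM$ by a Neumann series.
\end{proof}

To move contours between the two lines we need a crude bound, obtained by a standard argument (compare \cite{TZ}). A tilde marks the objects that belong to $\tilde c$.

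\begin{lemma}\label{L:crude}
For each $A\ge1$ there are $N$ and $\lambda_j\to\infty$ such that $G$, $R_D$, $\Lambda$ and $\tilde\Lambda$ have norms at most $\exp(\lambda_j^N)$ on the segments $I_j=\{\re k=\lambda_j,\ |\im k|\le A\}$.
\end{lemma}

\begin{proof}
In any horizontal strip, $\mathcal T(k)=k^2R_0(k)q$ maps $L^2(B)$ to $H^2(B)$ with polynomially bounded norm. So its norm in the Schatten class of order $n$ on $L^2(B)$ is polynomially bounded. Let $\mathcal D=\det_n(I-\mathcal T)$. By Carleman's inequalities \cite[XI.9]{DS}, $|\mathcal D|$ and $\|\mathcal D(I-\mathcal T)^{-1}\|$ are at most $\exp(C|k|^N)$.

At $k=j+i$, the operator $(I-\mathcal T)^{-1}=I+k^2Rq$ is polynomially bounded. The eigenvalues of $\mathcal T$ thus stay at distance at least $j^{-N}$ from $1$, and $|\mathcal D(j+i)|\ge\exp(-j^{N})$ after increasing $N$. The minimum modulus theorem \cite[Ch.~I, Theorem 11]{Le} gives a bound of the same form for $|k-j-i|\le3A$, outside discs of total radius $1/10$.

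Choose $\lambda_j\in[j,j+1]$ so that $I_j$ misses these discs and stays at distance $j^{-n-1}$ from the poles of $R_D$ and $\tilde R_D$. This is possible because there are only $O(j^n)$ such poles nearby. The lemma now follows from (\ref{E:res}) and the spectral theorem.
\end{proof}

\subsection{A Liouville-type lemma}
\begin{lemma}\label{L:liouville}
Given $d>0$ and $C_1\ge1$, there is $A_1\ge2$ such that the following holds for every $A\ge A_1$. Let $Y$ be holomorphic in $\im k\ge1$, with values in a Banach space, and suppose that for some $C$ and $N$
\begin{equation}\label{E:delay}
\|Y(-\bar k)\|=\|Y(k)\|\le C|k|^Ne^{-d\im k}.
\end{equation}
Let $\mathcal X$ be a family of scalar functions meromorphic near $\Sigma=\{\re k\ge\lambda_0,\ |\im k|\le A\}$, where $\lambda_0>0$. Assume that:

(a) their poles in $\Sigma$ are real and of first order, with positive residues;

(b) they are uniformly bounded on the left side of $\Sigma$, and each is $O(\exp\lambda_j^N)$ on a sequence of vertical cross-sections $\re k=\lambda_j\to\infty$;

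(c) for $\lambda\ge\lambda_0$,
\[
\sup_{x\in\mathcal X}|x(\lambda\pm iA)|\le C_1\|Y(\lambda+iA)\|,\qquad
\|Y(\lambda+i)\|\le C_1\sup_{x\in\mathcal X}|x(\lambda+i)| .
\]
Then $Y\equiv0$.
\end{lemma}

\begin{proof}
Take positive integers $l$ and $L$ with $2L\ge l+N$, and put
\[
w(k)=k^l(1+\eta^2k^2)^{-L},\qquad w_+(k)=k^l(1-i\eta k)^{-2L}.
\]
For small $\eta>0$ we have $1/2\le|w/w_+|\le2$ and $|w|\le2|k|^l$ in the strip $|\im k|\le A$. The number
\[
M=\sup_{\lambda\in\RR}\|(w_+Y)(\lambda+i)\|
\]
is finite. The function $e^{-idk}w_+Y$ is bounded and holomorphic in $\im k\ge1$. By the maximum principle, $\|w_+Y\|\le e^{-d(A-1)}M$ on the line $\im k=A$. So (b) and (c) show that, on $\partial\Sigma$,
\[
|wx|\le M':=2C_1e^{-d(A-1)}M+C(\lambda_0+A)^l .
\]
In this proof $C$ is independent of $l$, $\eta$ and $x$.

Fix $\lambda\ge\lambda_0+1$ and let $\Phi(k)=\exp(-\cosh\frac{k-\lambda}{A})$. This function is positive on the real axis. Moreover,
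\[
|\Phi(\lambda+i)|\ge e^{-1},\qquad |\Phi(k)|\le\exp\Big(-\frac12\cosh\frac{\re k-\lambda}{A}\Big)\quad\mbox{in }\Sigma .
\]
Hence the integrals of $\Phi wx$ over the cross-sections in (b) tend to zero, and $\int_{\partial\Sigma}|\Phi wx|\,|dk|\le C_2AM'$ with an absolute constant $C_2$. The residue theorem gives
\[
\sum_\mu\Phi(\mu)w(\mu)\Res_\mu x\le C_2AM',
\]
where $\mu$ runs over the poles. By (a), every term of this sum is positive.

Now apply the residue theorem to $\Phi wx/(k-\lambda-i)$. The denominator has modulus at least $1$ on $\partial\Sigma$ and on the real axis. Therefore $|(wx)(\lambda+i)|\le2eC_2AM'$.

By (c), this bounds $w_+Y$ at $\lambda+i$ for $\lambda\ge\lambda_0+1$. The range $\lambda\le-\lambda_0-1$ follows by symmetry. In the remaining range, $\|w_+Y\|\le C(\lambda_0+A)^l$. Altogether,
\[
M\le8eC_1^2C_2Ae^{-d(A-1)}M+C(\lambda_0+A)^l .
\]
Choose $A_1$ so that the coefficient of $M$ on the right is at most $1/2$ for $A\ge A_1$. Letting $\eta\to0$, we get
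\[
|\lambda+i|^l\,\|Y(\lambda+i)\|\le2C(\lambda_0+A)^l\quad\mbox{for every } l.
\]
Thus $Y(\lambda+i)=0$ for $\lambda>\lambda_0+A$, and so $Y\equiv0$.
\end{proof}

The decay in (\ref{E:delay}) will come from finite propagation speed. Let $O$ now be the set of points of $\Omega$ within $\frac12\dist(K,\Gamma)$ of $\Gamma$, and put $d=\dist(K,\Gamma)/(2\sup c)$. With $L_D=-c^2\Delta$ under the Dirichlet condition,
\[
R_D(k)F=\int_0^\infty e^{ikt}L_D^{-1/2}\sin(tL_D^{1/2})(c^2F)\,dt .
\]
A wave needs time at least $d$ to travel between $K$ and $O$. Therefore
\begin{equation}\label{E:causal}
\|1_KR_D(k)1_O\|_{L^2\to L^2}+\|1_OR_D(k)1_K\|_{L^2\to L^2}\le Ce^{-d\im k},\qquad\im k\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{T:main}}
Put $D(k)=\tilde\Lambda(k)-\Lambda(k)$. By Green's formula,
\begin{equation}\label{E:green}
\int_\Gamma(D(k)u)\,u'=k^2\int_K(m-\tilde m)\,\tilde U\,U'\,dx,
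\end{equation}
where $\tilde U$ is the interior solution for $\tilde c$ with trace $u$, and $U'$ is the one for $c$ with trace $u'$. Also $\langle D(k)u,u'\rangle=\langle u,D(\bar k)u'\rangle$. With $\Theta(k)=\sqrt{-\Delta_\Gamma}-ik$, we apply Lemma \ref{L:liouville} to
\[
Y(k)=\Theta(k)^{-1}D(k)\Theta(k)^{-1},\qquad x_\phi(k)=\langle X(k)\phi,\phi\rangle\quad(\|\phi\|=1),
\]
where
\[
X(k)=G(\bar k)^*D(k)G(k).
\]
The constant $C_1$ will depend only on $C_0$, so we may fix $A=\max\{A_0,A_1\}$ in advance. We then take $\lambda_0$ large, and such that the left side of $\Sigma$ contains no pole of $G$, $\Lambda$ or $\tilde\Lambda$. Condition (b) follows from Lemma \ref{L:crude}.

\emph{Step 1: the bound (\ref{E:delay}).} Let $U_0$ be the harmonic extension of $u'$, multiplied by a cut-off that equals $1$ near $\Gamma$ and vanishes outside $O$. Then $U'=U_0+R_D(k)(\Delta+k^2m)U_0$. By (\ref{E:causal}),
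\[
\|U'\|_{L^2(K)}\le C|k|^2e^{-d\im k}\|u'\|_{H^1(\Gamma)}.
\]
Similarly $\|\tilde U\|_{L^2(\Omega)}\le C|k|^2\|u\|_{H^1(\Gamma)}$. Now (\ref{E:green}) gives the inequality in (\ref{E:delay}). The equality holds because $Y(-\bar k)$ is the complex conjugate of $Y(k)$.

\emph{Step 2: there are no non-real poles.} We first make an observation. Let $k_0\in\Sigma$, and let $U(k)$ be a meromorphic family of outgoing solutions outside $\Omega$, defined near $k_0$. Then
\begin{equation}\label{E:obs}
U|_S\mbox{ is holomorphic at }k_0\quad\Longrightarrow\quad U|_\Gamma\mbox{ is holomorphic at }k_0 .
\end{equation}
Indeed, by Theorem \ref{T:ext} for $B$, the family is holomorphic outside $B$. If it had a pole in $\RR^n\setminus\bar\Omega$, the leading Laurent coefficient would solve the Helmholtz equation in this connected set and vanish outside $B$. This is impossible.

Now let $k_0\in\Sigma\cap\Pi_A$ be a resonance of $c$, and put $U(k)=R(k)(\phi\,\delta_\Gamma)$. By (\ref{E:res}), $\Res_{k_0}e^{-ikt}U(k)$ is a mode of $c$. Such a residue, as a function of $t$, determines the principal part at $k_0$. The hypothesis therefore provides a holomorphic $\tilde F(k)$ such that $\tilde U=\tilde R\tilde F$ has the same principal part on $S$ as $U$.

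By (\ref{E:res}) we may replace $\tilde F$ by $k^2\tilde qR_0\tilde F$, so we may assume that $\tilde F$ vanishes outside $\Omega$. Then (\ref{E:obs}) shows that $(U-\tilde U)|_\Gamma$ is holomorphic at $k_0$. By (\ref{E:trace}), so is $\tilde\cM(\tilde U|_\Gamma)=-\partial_\nu\tilde R_D\tilde F$. Since $\tilde\cM$ is holomorphic at the non-real point $k_0$, the function
\[
\tilde\cM(k)\,U(k)|_\Gamma=\phi+D(k)G(k)\phi
\]
is holomorphic at $k_0$.

The factor $G(\bar k)^*$ is holomorphic for $\im k<0$, and $G$ has no poles on the bottom side of $\Sigma$. Hence $X$ has no poles in the lower half of $\Sigma$. Because $X(\bar k)=X(k)^*$, it has none in the upper half.

\emph{Step 3: the real poles.} Near the real axis, $G$ and $\Lambda G=I+\Lambda_eG$ are holomorphic. So a real pole $\mu$ of $x_\phi$ comes from $\tilde\Lambda$ alone. Up to a holomorphic term,
\[
\tilde\Lambda(k)=\sum_s\frac{\langle\,\cdot\,,\partial_\nu\tilde e_s\rangle\,\partial_\nu\tilde e_s}{k^2-\mu^2},
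\]
where the $\tilde e_s$ are the Dirichlet eigenfunctions of $-\tilde c^2\Delta$ with eigenvalue $\mu^2$, orthonormal in $L^2(\Omega,\tilde m\,dx)$. Thus
\[
\Res_\mu x_\phi=\frac1{2\mu}\sum_s|\langle G(\mu)\phi,\partial_\nu\tilde e_s\rangle|^2\ge0 .
\]
Together with Step 2, this proves (a).

\emph{Step 4: condition (c).} For $1\le\alpha\le\lambda$, the norms of $Y(\lambda+i\alpha)$ and of $P_\lambda^{-1}D(\lambda\pm i\alpha)P_\lambda^{-1}$ differ by a factor of at most $3$. The first inequality in (c) therefore follows from the first estimate of Proposition \ref{P:lines}. For the second, use
\[
\langle D(k)u,u'\rangle=\langle X(k)\cM(k)u,\cM(\bar k)u'\rangle,\qquad k=\lambda+i .
\]
By Step 2 and continuity, this identity holds even when $\bar k$ is a resonance. It gives
\[
\|P_\lambda^{-1}D(k)P_\lambda^{-1}\|\le C_0^2\|X(k)\|\le2C_0^2\sup_\phi|x_\phi(k)|.
\]

\emph{Step 5: conclusion.} Lemma \ref{L:liouville} gives $D\equiv0$. Divide (\ref{E:green}) by $k^2$ and let $k\to0$. We find that $\int(m-\tilde m)HH'\,dx=0$ for all entire harmonic functions $H$ and $H'$. Following Calder\'on \cite{Ca}, take $H,H'=e^{(i\xi\pm\xi')\cdot x}$ with $\xi'\perp\xi$ and $|\xi'|=|\xi|$. Then the Fourier transform of $m-\tilde m$ vanishes, so $\tilde c=c$. \qed

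\section{Recovery from one measurement}\label{S:one}
From now on $c$ satisfies the jump condition. Lemma \ref{L:liouville} also gives the completeness property that we need for the source.

\begin{proposition}\label{P:source}
There is $A$, depending only on $\Omega$, $K$ and $c$, with the following property. If $f\in L^2(K)$ is real and $\hat g$ has no poles in $\Pi_A$ with large real part, then $f=0$.
\end{proposition}

\begin{proof}
Put $Y(k)=-\partial_\nu R_D(k)(mf)\in L^2(\Gamma)$. Then $Y(\bar k)=Y(-\bar k)=\overline{Y(k)}$. The bound (\ref{E:delay}) follows from (\ref{E:causal}) and elliptic regularity near $\Gamma$. By (\ref{E:trace}) and (\ref{E:obs}), $GY$ is holomorphic in $\Sigma$ if $\lambda_0$ is large. By Proposition \ref{P:lines} and Lemma \ref{L:crude}, the functions
\[
x_\phi(k)=\big\langle(\sqrt{-\Delta_\Gamma}+k)G(k)Y(k),\phi\big\rangle,\qquad\|\phi\|=1,
\]
satisfy (a)--(c), with $C_1$ depending only on $C_0$. Hence $Y\equiv0$.

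Taking residues of $Y$, we see that the projection of $f$ on each eigenspace of $L_D$ has zero Cauchy data on $\Gamma$. By unique continuation all these projections vanish.
\end{proof}

Say that $f$ \emph{excites} a resonance $k_0$ if the time translates of $\Res_{k_0}e^{-ikt}\hat p(k)$ span the modes at $k_0$. For a simple resonance with mode $e^{-ik_0t}\phi$, this just means that $\int c^{-2}f\phi\,dx\ne0$.

\begin{theorem}\label{T:one}
Let $A$ be the larger of the constants in Theorem \ref{T:main} and Proposition \ref{P:source}. Suppose that the source $f$ excites all resonances of $c$ in $\Pi_A$ with large real part. Let $\tilde c$ be any speed equal to $c$ outside $K$, and let $\tilde f$ be any source. If
\[
\|g(t)-\tilde g(t)\|_{L^2(S)}=O(e^{-At})\quad\mbox{as } t\to\infty,
\]
then $\tilde c=c$ and $\tilde f=f$.
\end{theorem}

\begin{proof}
The transform of $g-\tilde g$ is holomorphic for $\im k>-A$. So at every point of $\Pi_A$, the residues of $e^{-ikt}\hat p$ for the two pairs agree on $S$, and so do their time translates. Theorem \ref{T:main} gives $\tilde c=c$. Proposition \ref{P:source}, applied to $f-\tilde f$, gives $\tilde f=f$.
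\end{proof}

The hypothesis holds generically. The next proposition is the analogue for speeds of a theorem of Klopp and Zworski \cite{KZ}.

\begin{proposition}
Let $K$ contain an open ball $\omega$. Consider the real $\beta\in C^\infty$ supported in $\bar\omega$ for which $(m+\beta)^{-1/2}$ is a speed. For a residual set of such $\beta$, all resonances with $\re k>0$ are simple. For these speeds, every source outside a countable union of proper closed subspaces excites all these resonances.
\end{proposition}

\begin{proof}
The last statement holds because, by unique continuation, a nonzero mode cannot vanish on $\omega$.

Simple resonances are the simple zeros of the determinant $\mathcal D$ (Gohberg--Sigal theory, \cite[Appendix C]{DZ}). So simplicity in a given compact set is an open condition, and by Baire's theorem it suffices to show that it is dense.

Start from any $\beta$, and enclose the compact set by a contour free of zeros. By a small change of $\beta$, maximize locally the number of distinct zeros inside. Under further small perturbations these zeros do not split, so they move analytically. Next maximize locally the sum of the orders of the corresponding poles of $R$. Each order is lower semicontinuous, so each is now locally constant.

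Let $k_0$ be one of these poles, with order $l$ and leading coefficient $R_l$. Perturb the coefficient by $s\beta'$ and compare the terms of order $2l$ in $\partial_sR=k^2R\beta'R$. We obtain
\[
k_0^2R_l\beta'R_l=0\quad(l\ge2),\qquad k_0^2R_1\beta'R_1=(\partial_sk_0)R_1\quad(l=1).
\]
The operator $R_l$ is symmetric for the bilinear pairing. Suppose that $k_0$ is not simple. Choose $F$ with $\phi=R_lF\ne0$. If $l=1$, the rank is at least two, and we can also arrange that $\int FR_1F=0$. In both cases $\int\beta'\phi^2=0$ for all $\beta'$, so $\phi=0$ in $\omega$. This contradicts unique continuation.
\end{proof}

\section{An error estimate from below}\label{S:error}
\begin{theorem}\label{T:lower}
Let $n$ be odd, let $c$ satisfy the jump condition, and put $T_B={\rm diam}\,B+1$. There are $A,C>0$ such that, for every source $f$ and every $T>0$,
\[
\sup_{T\le t\le T+T_B}{\rm Err}(t)\ \ge\ \max_{T\le t\le T+T_B}\mathcal E(t)\ \ge\ C^{-1}e^{-AT}\|f\|_{H^1}.
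\]
\end{theorem}

\begin{proof}
The first inequality is (\ref{E:err}). Denote the middle quantity by $\mathcal N$. We take $A$ large enough for Propositions \ref{P:lines} and \ref{P:source}, and such that no resonance lies on the line $\im k=-A$. Assume at first that $f$ is smooth and supported in a small neighborhood of $K$.

\emph{Truncation.} Take $\zeta,\zeta_1\in C_c^\infty(B)$, with $\zeta_1=1$ near $\bar\Omega$ and $\zeta=1$ near the support of $\zeta_1$. Let $\chi(t)$ be a translate of a fixed cut-off, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Let $z$ solve $(\partial_t^2-\Delta)z=\chi[\Delta,\zeta]p$ with zero initial data, and put
\[
w=\chi\zeta p+(1-\zeta_1)z .
\]
For $t\le T$ we have $z=(1-\zeta)p$, and so $w=p$. By Huygens' principle, $w=0$ in $B$ for $t\ge T+T_B$. Moreover,
\[
(m\partial_t^2-\Delta)w=F:=m\zeta(2\chi'p_t+\chi''p)+[\Delta,\zeta_1]z .
\]
On the support of $\zeta_1$, $z$ equals $z-(1-\zeta)p$, which is the free wave generated by $(\chi-1)[\Delta,\zeta]p$. Thus $F$ is supported in $B\times[T,T+T_B]$, and the energy estimate gives $\|F\|_{L^2}\le C\mathcal N$. In $B$, the function
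\[
\hat w(k)=R(k)(\hat F-ikmf)
\]
is entire.

\emph{The flux through $\Gamma$.} Let $b(t)=\partial_\nu\cos(tL_D^{1/2})f$, so that $\hat b=-ik\,\partial_\nu R_D(k)(mf)$. Then $b=0$ for $t<d$. Rellich's identity gives $\int_t^{t+1}\|b\|^2\le C\|f\|^2_{H^1}$ for all $t$. Hence
\[
\int_\RR\|\hat b(\lambda+iA)\|^2d\lambda\le Ce^{-2Ad}\|f\|^2_{H^1}.
\]
Let $k=\lambda-iA$, and note that $\|\hat b(k)\|=\|\hat b(\bar k)\|$. We claim that
\[
\|k\hat w|_\Gamma\|+\|\partial_\nu\hat w\|\le C\|\hat b(\bar k)\|+C_A\big(\|\hat F(k)\|_{L^2}+1_{|\lambda|\le\lambda_A}\|f\|_{L^2}\big),
\]
with $C$ independent of $A$. For $\lambda\ge\lambda_A$ this follows from (\ref{E:trace}), Proposition \ref{P:lines} and Lemma \ref{L:apriori}(a),(b). For $\lambda\le-\lambda_A$ it follows by conjugation. On the remaining segment, $R(k)$ is bounded from $L^2(B)$ to $H^2(B)$.

Since $e^{2At}\ge1$, Plancherel's theorem now gives
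\[
\int_0^T\big(\|p_t\|^2+\|\partial_\nu p\|^2\big)dt\le Ce^{-2Ad}\|f\|_{H^1}^2+C_A\big(e^{2AT}\mathcal N^2+\|f\|_{L^2}^2\big).
\]
By the energy identity in $\Omega$, $\|\nabla f\|_{L^2}^2$ is at most the left side plus $C\mathcal N^2$. Fixing $A$ large, we obtain
\begin{equation}\label{E:compact}
\|f\|_{H^1}\le C\big(e^{AT}\mathcal N+\|f\|_{L^2}\big),
\end{equation}
with $C$ independent of $T$. By approximation this holds for every source.

\emph{Removal of the last term.} Suppose that there are $f_j$ and $T_j$ with $\|f_j\|_{L^2}=1$ and $e^{AT_j}\mathcal N_j\to0$. By (\ref{E:compact}), a subsequence converges in $L^2$ to some $f\ne0$. Also $\hat F_j\to0$ uniformly in $\Pi_A$. On a small circle around any resonance in $\Pi_A$, the entire functions $\hat w_j$ therefore converge uniformly in $H^1(B)$ to $-ikR(k)(mf)$. So the limit has no poles in $\Pi_A$, and Proposition \ref{P:source} gives $f=0$. This contradiction proves the theorem.
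\end{proof}

\section{Final Remarks and Conclusion}\label{S:final}
\begin{itemize}
\item The jump condition cannot simply be dropped. A smooth non-trapping speed has no resonances with large real part in any strip \cite{Va}, so Theorem \ref{T:main} fails for it. Theorem \ref{T:lower} fails as well, because the wave becomes smooth in $B$.
\item If $n$ is odd and $c$ is a constant greater than $1$ in $\Omega$, the local energy decays exponentially \cite{CPV1}. With Theorem \ref{T:lower}, the field that time reversal neglects, measured over windows of length $T_B$, then lies between two exponentials for every nonzero source.
\item The surface $S$ enters the proof of Theorem \ref{T:main} only through (\ref{E:obs}). It can be replaced by any nonempty open set outside $\bar\Omega$.
\item The interface and the speed near it are assumed known, and we prove no stability estimate for the speed. Theorem \ref{T:one} does not cover sources that leave infinitely many modes unexcited, so it does not settle the one-measurement problem for every source.
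\end{itemize}
In summary, inside a known convex interface the high-frequency resonances of one strip, with the shapes of their modes on the detectors, determine an arbitrary bounded sound speed. Their amplitudes determine the source.

\end{document}
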